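\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vN}{\boldsymbol{N}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

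\begin{document}

\title[Mixed problem with a rough moving separation]{The Dirichlet-conormal problem for the heat equation with a rough moving separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat equation in a Lipschitz cylinder, with Dirichlet data in $\cL^1_q$ and Neumann data in $L_q$ on two parts of the lateral boundary whose separation $\Lambda$ moves in time. For $q>1$ close to $1$, the corkscrew condition on the Dirichlet part is shown to suffice for unique solvability with an $L_q$ bound on the nontangential maximal function of the gradient. Suppose that the boundary is also Reifenberg flat and that $\Lambda$ is close, at every scale, to a graph which is Lipschitz in any number of space variables. If the graph is constant or monotone in time, we obtain the optimal range $1<q<2$. If it is $1/2$-H\"older in time with an arbitrary constant, solvability holds for $1<q<4/3$ and can fail for some $q<3/2$. Below the H\"older exponent $1/2$ it can fail for all $q>1$. These results improve theorems of Dong and Li.
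\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded Lipschitz domain, $\cQ=\bR\times\Omega$, and $S=\bR\times\p\Omega$. We fix a relatively open set $\cD\subset S$, call its relative boundary $\Lambda$ the separation, and put $\cN=S\setminus\overline{\cD}$. A superscript $T$ denotes the part of a set where $0<t<T$. The subject of this paper is the problem
\begin{equation}\label{main}
\begin{cases}
u_t-\Delta u=0&\text{in }\cQ^T,\\
\p u/\p n=g_\cN&\text{on }\cN^T,\\
u=g_\cD&\text{on }\cD^T,\\
u=0&\text{on }\{t=0\},\\
\vN(Du)\in L_q(S^T),
\end{cases}
\end{equation}
where $\vN$ is the nontangential maximal function. We ask for which $q$, and for how rough a separation, it has a unique solution.

For the Laplace equation, the square root singularity at the separation excludes $q=2$. Solvability for $q$ near $1$ is due to Ott and Brown \cite{OB} for Lipschitz separations. Taylor, Ott, and Brown \cite{TOB} extended it to corkscrew Dirichlet sets whose boundary has dimension close to $d-2$. Using a Besov estimate of Savar\'e \cite{Sa1}, Brown and Croyle \cite{BC} reached $q<d/(d-1)$ for Lipschitz separations on $C^{1,1}$ domains. Dong and Li \cite{DL20} obtained $q<(m+2)/(m+1)$ on Reifenberg flat Lipschitz domains, for separations close to Lipschitz graphs in $m$ variables. Dong and Ulmer \cite{DU} recently treated variable coefficients, again under a dimension hypothesis on the separation.

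For the heat equation, Brown \cite{B89,B90} solved the pure Neumann and regularity problems. Sobolev regularity for mixed problems with moving separations was studied by Savar\'e \cite{Sa2} and by Choi, Dong, and Li \cite{CDL}. The work closest to ours is that of Dong and Li \cite{DL}. Their first theorem solves \eqref{main} for $q$ near $1$ under three hypotheses: $\cD$ satisfies the corkscrew condition, its time slices vary continuously, and $\Lambda$ has nearly codimension one in $S$. Their second theorem gives the range $q<(m+2)/(m+1)$ when $\p\Omega$ is Reifenberg flat and $\Lambda$ is close, at each scale, to a time-independent Lipschitz graph in $m$ variables.

We remove the last two hypotheses from the $L_q$ part of the first theorem. In the second theorem we obtain $q<2$ for every $m$, and we allow the graph to move monotonically, even with jumps. One would then like to have $q<2$ for every graph that is Lipschitz in the parabolic metric, that is, Lipschitz in space and $1/2$-H\"older in time. We show that this is false. The largest range valid for all such graphs has its upper endpoint in $[4/3,3/2)$. We do not determine this endpoint, and we do not consider the Hardy space data also treated in \cite{DL}. The role of the H\"older exponent $1/2$ may be compared with the examples of Kaufman and Wu \cite{KW} for the Dirichlet problem in moving domains.

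Our proofs use positivity in place of higher integrability of $Du$. A nonnegative solution loses heat through $\cD$ according to a positive measure, and solvability reduces to the decay of the solution near $\Lambda$ in an integral sense. The sharper decay estimates start from Savar\'e's translation method \cite{Sa1}. The time derivative makes the energy form nonsymmetric, so a single translation no longer gives a coercive inequality. We average translations to form a one-sided fractional derivative, and use that the symbol $(1+|\xi|^2+i\tau)^{1/2}$ has argument at most $\pi/4$. This is the source of the exponent $4/3$.

\section{Notations and main results}

\subsection{Notations and function spaces}

For $X=(t,x)$ and $Y=(s,y)$ let $|X-Y|=\max\{|x-y|,|t-s|^{1/2}\}$. We write $Q_r(X)$ for the balls of this metric, and
\[
\cQ_r(X)=Q_r(X)\cap\cQ,\qquad \Delta_r(X)=Q_r(X)\cap S,\qquad \delta(X)=\dist(X,\Lambda).
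\]
Surface measure on $S$ is denoted by $\sigma$. We split $x=(x^1,x')=(x^1,x^2,x'')$, where $x''$ is absent if $d=2$. For $X\in S^T$,
\[
\vN(F)(X)=\sup\{|F(Y)|:Y\in\cQ^T,\ |Y-X|\le(1+\alpha)\dist(Y,S)\},
\]
with a fixed large aperture $\alpha$. The space $\cL^1_q(S^T)$ is Brown's space of parabolic potentials with one tangential derivative and half a time derivative in $L_q$ and zero initial values; see \cite{B90} or \cite[Section 2.1]{DL}. The space $\cL^1_q(\cD^T)$ consists of restrictions, with the quotient norm.

A solution of \eqref{main} is a function whose extension by zero to $t\le0$ is caloric in $(-\infty,T)\times\Omega$, which has $\vN(Du)\in L_q(S^T)$, and which attains the boundary data nontangentially a.e. We call \eqref{main} \emph{$L_q$-solvable} if for all $g_\cN\in L_q(\cN^T)$ and $g_\cD\in\cL^1_q(\cD^T)$ it has a unique solution, and
\begin{equation}\label{est}
\|\vN(Du)\|_{L_q(S^T)}\le C\big(\|g_\cN\|_{L_q(\cN^T)}+\|g_\cD\|_{\cL^1_q(\cD^T)}\big).
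\end{equation}

\subsection{Assumptions and main results}

Throughout, $M\ge1$ and $R_0\in(0,1]$ are fixed. In each ball of radius $R_0$ centered on $\p\Omega$, the domain $\Omega$ is the region above the graph of an $M$-Lipschitz function in suitable coordinates.

\begin{assumption}[Corkscrew]\label{cork}
For every $X\in\Lambda$ and $r\in(0,R_0]$ there is $Y\in S$ with $\Delta_{r/M}(Y)\subset\cD\cap\Delta_r(X)$.
\end{assumption}

Up to the value of $M$, this is the corkscrew condition of \cite{DL}. It implies $\sigma(\Lambda)=0$ by the density theorem.

Let $\bH=\bR\times\bR^{d-1}$, with points $X'=(t,x')$. For $K\ge0$ define the open parabolic cones
\[
\cC^\pm_K=\{(t,x')\in\bH:\ \pm t>0,\ x^2>M|x''|+K|t|^{1/2}\}.
\]
A set $A\subset\bH$ is \emph{$K$-admissible} if $A+\cC\subset A$ for $\cC=\cC_K^+$ or for $\cC=\cC_K^-$. For example, let $\phi(t,x'')$ be $M$-Lipschitz in $x''$. Then $\{x^2>\phi\}$ is $0$-admissible if $\phi$ is nonincreasing in $t$, or nondecreasing in $t$. It is $K$-admissible if $\phi$ is $1/2$-H\"older in $t$ with constant $K$, and a one-sided H\"older bound is enough.

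\begin{assumption}[$\theta,K$]\label{flat}
For every $X_0\in\Lambda$ and $R\in(0,R_0]$ there are a $K$-admissible set $A$ and coordinates, obtained by moving $X_0$ to the origin and rotating in space, such that
\begin{enumerate}[(a)]
\item $B_R\cap\{x^1>\theta R\}\subset B_R\cap\Omega\subset\{x^1>-\theta R\}$;
\item a point $X=(t,x^1,x')\in\Delta_R(0)$ lies in $\cD$ if $\dist(X',\bH\setminus A)>\theta R$, and in $\cN$ if $\dist(X',A)>\theta R$.
\end{enumerate}
\end{assumption}

The flatness assumption $(\theta,m)$ of \cite{DL} implies Assumption \ref{flat} $(\theta,0)$ for every $m\le d-2$. For small $\theta$, Assumption \ref{flat} implies Assumption \ref{cork} with a constant depending on $M$ and $K$. Indeed, $A$ comes within $\theta R$ of the origin and contains a cone at each of its points.

\begin{theorem}\label{thmA}
\begin{enumerate}[(a)]
\item If $\sigma(\Lambda)=0$, then \eqref{main} has at most one solution for any $q\ge1$.
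\item There is $\beta=\beta(d,M)>0$ such that under Assumption \ref{cork}, problem \eqref{main} is $L_q$-solvable for $1<q<1+\beta$. The constant in \eqref{est} depends only on $d,M,R_0,\diam\Omega,T,q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Suppose that either
\[
K=0\ \text{ and }\ 1<q<2,\qquad\text{or}\qquad K>0\ \text{ and }\ 1<q<4/3.
\]
There is $\theta=\theta(d,M,K,q)>0$ such that under Assumption \ref{flat} $(\theta,K)$, problem \eqref{main} is $L_q$-solvable. The constant in \eqref{est} depends only on $d,M,K,R_0,\diam\Omega,T,q$.
\end{theorem}

For instance, let $\p\Omega$ be $C^1$, and let $\cD$ be given in boundary charts by $x^2>\phi(t,x'')$ with $\phi$ Lipschitz in $x''$. Theorem \ref{thmB} gives $q<2$ if $\phi$ is monotone in $t$ or H\"older in $t$ with exponent above $1/2$. It gives $q<4/3$ if the exponent is $1/2$. The range $q<2$ is optimal (Remark \ref{two}). The next result shows that the behavior in time matters.

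\begin{theorem}\label{thmC}
In every dimension $d\ge2$, each of the following occurs for a smooth bounded $\Omega$, some $T$, and a set $\cD=\{(t,x)\in S:x^2>\phi(t)\}$.
\begin{enumerate}[(a)]
\item The function $\phi$ is $1/2$-H\"older, and for some $K$ Assumption \ref{flat} $(\theta,K)$ holds for every $\theta>0$, with $R_0=R_0(\theta)$. Yet there are $q_1<3/2$ and a smooth $g_\cN$ such that \eqref{main}, with $g_\cD=0$, has no solution for any $q\ge q_1$.
\item The function $\phi$ is H\"older continuous with every exponent below $1/2$, and \eqref{main} is not $L_q$-solvable for any $q>1$.
\end{enumerate}
\end{theorem}

Section \ref{s3} constructs weak solutions and collects local estimates. Existence and uniqueness in Theorem \ref{thmA} are proved in Sections \ref{s4} and \ref{s5}. Theorem \ref{thmB} is proved in Section \ref{s6}, and Theorem \ref{thmC} in Section \ref{s7}.

In local statements, all radii are smaller than a suitable multiple of $R_0$, and we rescale freely. The letter $b$ denotes a large dilation factor, which may increase from one statement to the next. For $x\in\p\Omega$ there is a truncated graph domain $\omega$, bi-Lipschitz equivalent to a cube of side $r$, with $\Omega\cap B_r(x)\subset\omega\subset\Omega\cap B_{br}(x)$. In particular, if $X\in S$ and $\delta(X)>br$, then $\Delta_r(X)$ lies in $\cD$ or in $\cN$.

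\section{Preliminary}\label{s3}

\subsection{Weak solutions and their flux}

Let
\[
\cE=L_2(\bR;H^1(\Omega))\cap H^{1/2}(\bR;L_2(\Omega)),\qquad
\fa(u,\varphi)=\langle u_t,\varphi\rangle+\int_\cQ Du\cdot D\varphi .
\]
Let $V\subset\cE$ be the closed subspace of functions whose trace vanishes a.e.\ on $\cD$. The form $\fa$ is bounded on $\cE$. It is also defined when $\varphi$ has compact support and $u$ is locally in $\cE$. Here and below, ``locally'' includes the boundary $S$.

We need two facts. The first is
\begin{equation}\label{interp}
\|z\|_{L_2(\Omega)}^2\le C\|z\|_{H^1(\Omega)}\|z\|_{H^{-1}(\Omega)},\qquad z\in H^1(\Omega).
\end{equation}
To see this, let $\chi=\min\{1,\dist(\cdot,\p\Omega)/\epsi\}$. Then
\[
\|z\|_{L_2}^2=\int\chi z^2+\int(1-\chi)z^2\le C\|z\|_{H^{-1}}\big(\|z\|_{H^1}+\epsi^{-1}\|z\|_{L_2}\big)+C\epsi\|z\|_{L_2}\|z\|_{H^1},
\]
and we take $\epsi=c\|z\|_{L_2}/\|z\|_{H^1}$. By the Fourier transform in $t$, \eqref{interp} shows that $u\in\cE$ whenever $u\in L_2(\bR;H^1)$ and $u_t\in L_2(\bR;H^{-1})$. In particular, a caloric function with $u,Du$ locally in $L_2$ is locally in $\cE$.

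The second fact is a chain rule. If $u\in\cE$, $\Phi$ is Lipschitz, $\Phi(0)=0$, and $\zeta$ is bounded and Lipschitz, then
\begin{equation}\label{chain}
\langle u_t,\zeta\Phi(u)\rangle=-\int_\cQ\zeta_t\Psi(u),\qquad \Psi(y)=\int_0^y\Phi.
\end{equation}
This is clear for the time mollifications $u_\epsi$ of $u$. It passes to the limit because $u_\epsi\to u$ strongly and $\Phi(u_\epsi)\to\Phi(u)$ weakly in $H^{1/2}(\bR;L_2)$.

The next lemma needs no hypothesis on $\Lambda$. The coercivity behind it is familiar from boundary integral equations; see Costabel \cite{Co}.

\begin{lemma}\label{weak}
Let $g\in L_2(\cN^T)$, extended by zero. There is a function $u$, locally in $V$, linear in $g$, and zero for $t<0$, such that $\fa(u,\varphi)=\int_Sg\varphi$ for all compactly supported $\varphi\in V$. If $g\ge0$, then $u\ge0$, and there is a measure $\mu\ge0$ on $\overline\cD$ such that
\begin{equation}\label{flux}
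\fa(u,\varphi)=\int_Sg\varphi\,d\sigma-\int\varphi\,d\mu,\qquad\varphi\in C_c^\infty(\bR^{1+d}).
\end{equation}
Moreover, $\mu(S)\le\|g\|_{L_1}$ and $\|u(t)\|_{L_1(\Omega)}\le\|g\|_{L_1}$ for a.e.\ $t$.
\end{lemma}

We call $u$ the \emph{weak solution} and $\mu$ its \emph{flux}.

\begin{proof}
The Lax--Milgram lemma gives $w_\epsi\in V$ with
\[
\fa(w_\epsi,\varphi)+\int_\cQ w_\epsi\varphi+\epsi\langle|D_t|w_\epsi,\varphi\rangle=\int_Se^{-t}g\varphi,\qquad\varphi\in V.
\]
Taking $\varphi=w_\epsi$ bounds $w_\epsi$ in $L_2(\bR;H^1)$. Since $(i\tau+\epsi|\tau|)\widehat w_\epsi=(\Delta-1)\widehat w_\epsi$ in $H^{-1}(\Omega)$, \eqref{interp} bounds $w_\epsi$ in $\cE$. A weak limit $w$ solves the equation with $\epsi=0$, and this solution is unique by testing with itself.

Test with $\zeta(t)w$, where $\zeta$ is nonincreasing and positive exactly for $t<0$. By \eqref{chain}, $w=0$ for $t<0$. If $g\ge0$, testing with $\min\{w,0\}$ gives $w\ge0$. Put $u=e^tw$.

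Let $g\ge0$ and $0\le\varphi\in C_c^\infty$. Test the equation for $u$ with $\varphi\min\{u/\epsi,1\}$, use \eqref{chain}, and drop the nonnegative term containing $|Du|^2$. Letting $\epsi\to0$ gives $\fa(u,\varphi)\le\int g\varphi$. Equality holds for $\varphi$ supported off $\overline\cD$, which proves \eqref{flux}. The last two bounds follow by taking for $\varphi$ a cutoff in $t$ that is nonincreasing for $t>0$.
\end{proof}

\subsection{Local estimates}

A \emph{local solution} in $\cQ_r(X)$ is a \emph{nonnegative} function $v$, locally in $V$ within $Q_r(X)$, such that $\fa(v,\varphi)=0$ for all $\varphi\in V$ compactly supported in $Q_r(X)$. By the preceding proof, $\mu=-\fa(v,\cdot)$ is a nonnegative measure on $\overline\cD\cap Q_r(X)$, again called the flux.

\begin{lemma}\label{local}
Let $v$ be a local solution in $\cQ_{4r}=\cQ_{4r}(X)$, where $X\in S$. Then
\begin{equation}\label{sup}
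\sup_{\cQ_{2r}}v+r\Big(\fint_{\cQ_{2r}}|Dv|^2\Big)^{1/2}+r^{-d}\mu(\Delta_r)\le C\fint_{\cQ_{4r}}v .
\end{equation}
If $\Delta_{4r}\subset\cD$, then $\mu=F\sigma$ on $\Delta_r$ and
\begin{equation}\label{rellich}
\Big(\fint_{\Delta_r}F^2\Big)^{1/2}\le\frac Cr\fint_{\cQ_{4r}}v .
\end{equation}
Here $C=C(d,M)$.
\end{lemma}

\begin{proof}
For $k\ge0$ and a cutoff $\zeta$, the function $\zeta^2(v-k)_+$ belongs to $V$. By \eqref{chain}, $v$ therefore satisfies the same energy inequalities as a subsolution of the Neumann problem. De Giorgi's iteration \cite{LSU} bounds $\sup_{\cQ_{3r}}v$. The case $k=0$ bounds $Dv$, and inserting a cutoff in $\mu=-\fa(v,\cdot)$ bounds $\mu(\Delta_r)$.

For \eqref{rellich}, let $r=1$ and take $\zeta\in C_c^\infty(Q_2)$ equal to $1$ on $Q_1$. Let $\omega\supset\Omega\cap B_2$ be a truncated graph domain. Then $\zeta v$ solves the Dirichlet problem in $\bR\times\omega$ with a right side whose $L_2$ norm is at most $C\fint_{\cQ_4}v$. The same bound holds for $\Delta(\zeta v)$ by maximal $L_2$ regularity. Now apply, for each $t$, the Rellich--Ne\v cas inequality \cite[Chapter 5]{Ne}:
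\[
\|\p z/\p n\|_{L_2(\p\omega)}\le C\|\Delta z\|_{L_2(\omega)},\qquad z\in H^1_0(\omega).\qedhere
\]
\end{proof}

\begin{lemma}\label{poincare}
Under Assumption \ref{cork}, a weak solution $u$ satisfies
\[
\fint_{\cQ_r(X)}|u|\le Cr\fint_{\cQ_{br}(X)}|Du|,\qquad X\in\overline\cD.
\]
\end{lemma}

\begin{proof}
Let $r=1$, and let $\omega\supset\Omega\cap B_1(x)$ be a truncated graph domain. Fix $\eta\in C_c^\infty(\omega)$ with integral $1$. The equation gives $|\frac d{dt}\int u\eta|\le C\int_\omega|Du|$. The Poincar\'e and trace inequalities in $\omega$ then yield a constant $k$ with
\[
\int_{\cQ_1(X)}|u-k|+\int_{\Delta_1(X)}|u-k|\le C\int_{\cQ_b(X)}|Du|.
\]
Since $\sigma(\cD\cap\Delta_1(X))\ge c$, the second integral controls $|k|$.
\end{proof}

\subsection{The pure Neumann and Dirichlet problems}

We use the following theorem of Brown \cite{B89,B90}.

\begin{theorem}\label{brown}
Let $1<q\le2$. Problem \eqref{main} is $L_q$-solvable when $\cD=\emptyset$ and when $\cD=S$. In both cases $u$ and $Du$ have nontangential limits a.e.\ on $S^T$.
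\end{theorem}

We also use Verchota's approximation \cite{V}. There are smooth domains $\Omega_j\Subset\Omega$ exhausting $\Omega$, and homeomorphisms $\p\Omega\to\p\Omega_j$ with uniformly bounded Jacobians, which move each point within its nontangential cone and converge uniformly to the identity. Under these maps the normals $n_j$ converge to $n$, and the Jacobians converge to $1$, a.e.

\begin{lemma}\label{ident}
Let $u$ be locally in $\cE$ and zero for $t<0$, and let $h\in L_p(S^T)$, $1<p\le2$. Suppose that $\fa(u,\varphi)=\int_{S^T}h\varphi$ for all smooth $\varphi$ compactly supported in $\{t<T\}$. Then in $\cQ^T$, $u$ is the solution of Theorem \ref{brown} with Neumann datum $h$.
\end{lemma}

\begin{proof}
Fix $f\in C_c^\infty(\cQ^T)$. Let $z$ be the energy solution of $-z_t-\Delta z=f$ with zero Neumann data that vanishes for $t$ near and beyond $T$. It is bounded on bounded time intervals by the maximum principle. After cutting it off in $t<-1$, we approximate it in $\cE$ by uniformly bounded smooth functions. This gives
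\[
\int uf=\fa(u,z)=\int hz .
\]
Take $h_k\in L_2(S^T)$ with $h_k\to h$ in $L_p$, and let $u_k$ be the corresponding solutions from Theorem \ref{brown}. They have $Du_k\in L_2(\cQ^T)$. The divergence theorem on $\Omega_j$ shows that they satisfy the hypothesis of the lemma, for $t<T$, with datum $h_k$. Hence $\int u_kf=\int h_kz$. By \eqref{est} and the equation, $u_k$ converges on compact subsets of $\cQ^T$ to the solution $\tilde u$ with datum $h$. Thus $\int\tilde uf=\int hz=\int uf$.
\end{proof}

\section{Existence of $L_q$ solutions}\label{s4}

\subsection{From decay near $\Lambda$ to solvability}

Let $1<p<2$. We say that \emph{decay holds with exponent $p$} if there are $b,C,\kappa>0$ such that
\begin{equation}\label{decay}
\int_{\cQ_r(X_0)\cap\{\delta<\rho r\}}v^p\le C\rho^{p+1+\kappa}r^{d+2}\sup_{\cQ_{br}(X_0)}v^p
\end{equation}
for all $X_0\in\Lambda$, all small $r$, all $\rho\in(0,1]$, and all local solutions $v$ in $\cQ_{br}(X_0)$.

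\begin{lemma}\label{RH}
Suppose that decay holds with exponent $p$. If $X\in S$ and $v$ is a local solution in $\cQ_{br}(X)$, then on $\Delta_r(X)$ its flux is $F\sigma$, where $F$ vanishes outside $\cD$, and
\[
\Big(\fint_{\Delta_r(X)}F^p\Big)^{1/p}\le\frac Cr\fint_{\cQ_{br}(X)}v .
\]
\end{lemma}

\begin{proof}
If $\delta(X)$ is large compared with $r$, either the flux vanishes or \eqref{rellich} applies. Otherwise we enlarge the ball and assume $X\in\Lambda$. Normalize so that $r=1$ and, using \eqref{sup}, so that $v\le1$ on the region needed to apply \eqref{decay} on $\cQ_2(X)$.

Cover $\Lambda\cap\Delta_1$ by balls of radius $\rho$ centered on $\Lambda$, with bounded overlap. The set $\cQ_2\cap\{\delta<4\rho\}$ has volume at most $C\rho$. By \eqref{sup}, H\"older's inequality, and \eqref{decay},
\[
\mu(\Lambda\cap\Delta_1)\le C\rho^{-2}\int_{\cQ_2\cap\{\delta<4\rho\}}v\le C\rho^{\kappa/p}.
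\]
So $\mu(\Lambda\cap\Delta_1)=0$.

Next cover $\cD\cap\Delta_1$ by Whitney balls $\Delta_{r_j}(X_j)$ with $r_j=c\,\delta(X_j)$. For small $c$ we have $\Delta_{4r_j}(X_j)\subset\cD$, and the sets $\cQ_{4r_j}(X_j)\subset\cQ_2$ have bounded overlap. By \eqref{rellich},
\[
\int_{\Delta_1}F^p\le C\sum_jr_j^{-p-1}\int_{\cQ_{4r_j}(X_j)}v^p\le C\int_{\cQ_2}v^p\delta^{-p-1}.
\]
The last integral is bounded, by summing \eqref{decay} over dyadic $\rho$.
\end{proof}

The level set argument in the next proof follows the idea of Caffarelli and Peral \cite{CP} and Shen \cite{Sh}, used for mixed problems in \cite{OB,DL}. Here it starts from the $L_1$ bound on the flux.

\begin{proposition}\label{reduce}
Suppose that Assumption \ref{cork} holds and that decay holds with exponent $p$. Then for $1<q<p$, problem \eqref{main} has a solution satisfying \eqref{est}. If $g_\cD=0$ and $g_\cN$ is bounded with compact support in $\cN^T$, the weak solution is such a solution.
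\end{proposition}

\begin{proof}
Extend $g_\cD$ to $S^T$ and subtract the solution of the pure Dirichlet problem given by Theorem \ref{brown}. This reduces the problem to $g_\cD=0$.

\textbf{Step 1: setup.} Let $g=g_\cN\ge0$ be bounded with compact support in $\cN^T$, and let $u$ be the weak solution. It is a local solution near every point of $\overline\cD$. By Lemma \ref{RH}, its flux is $F\sigma$ with $F$ locally in $L_p$. Let $G=\vN(Du)$ on $S^{T+3}$, computed in $\cQ^{T+3}$, and let $G=0$ elsewhere. Lemma \ref{ident} and Theorem \ref{brown} give
\begin{equation}\label{G}
F\le G\ \text{ a.e.\ on }S^{T+3},\qquad\|G\|_{L_s}\le C_s\|g-F\|_{L_s(S^{T+3})}<\infty\quad(1<s\le p).
\end{equation}
Since $g=0$ for $t>T$, Lemma \ref{RH} at a fixed scale and Lemma \ref{weak} give
\begin{equation}\label{late}
\|F\|_{L_q((T+1,T+3)\times\p\Omega)}\le C\|g\|_{L_1}.
\end{equation}

\textbf{Step 2: level sets.} Let $H$ be the uncentered Hardy--Littlewood maximal function of $G$ on $S$, and $O_\lambda=\{H>\lambda\}$. Put $\lambda_0=C_1\|G\|_{L_1}$. If $C_1$ is large and $\lambda>\lambda_0$, the open set $O_\lambda$ has small measure. Cover it by Whitney balls $\Delta_j=\Delta_{r_j}(X_j)$ with $r_j=\dist(X_j,S\setminus O_\lambda)/(4b)$, where $b$ is as in Lemma \ref{RH}. These radii are small, and the dilates $b\Delta_j\subset O_\lambda$ have bounded overlap.

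Consider a ball $\Delta_j$ that meets $\cD^{T+1}$. Split $g=g1_{b\Delta_j}+g1_{S\setminus b\Delta_j}$, and split $F=F_j+F_j'$ accordingly. By Lemma \ref{weak}, $\|F_j\|_{L_1}\le\int_{b\Delta_j}g$. The weak solution with the second datum lies between $0$ and $u$, and is a local solution in $\cQ_{br_j}(X_j)$. Lemmas \ref{RH} and \ref{poincare} give
\[
\Big(\fint_{\Delta_j}(F'_j)^p\Big)^{1/p}\le\frac C{r_j}\fint_{\cQ_{br_j}(X_j)}u\le C\fint_{\cQ_{Cr_j}(X_j)}|Du|\le C\fint_{\Delta_{Cr_j}(X_j)}G\le C\lambda .
\]
The third inequality comes from integrating along vertical segments in graph coordinates. The last holds because $5b\Delta_j$ meets $S\setminus O_\lambda$. Since $F\le H$ a.e.\ on $S^{T+1}$, we obtain for $L\ge1$
\[
\sigma\big(S^{T+1}\cap\{F>L\lambda\}\big)\le CL^{-p}\sigma(O_\lambda)+\frac C{L\lambda}\int_{O_\lambda}g .
\]
Multiply by $\lambda^{q-1}$ and integrate over $\lambda>\lambda_0$ to get
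\[
\|F\|^q_{L_q(S^{T+1})}\le C(L\lambda_0)^q+CL^{q-p}\|H\|_{L_q}^q+CL^{q-1}\|g\|_{L_q}\|H\|_{L_q}^{q-1}.
\]
By \eqref{G} and \eqref{late}, $\|H\|_{L_q}\le C(\|F\|_{L_q(S^{T+1})}+\|g\|_{L_q})<\infty$. Choosing $L$ large and using Young's inequality, we find
\[
\|F\|_{L_q(S^{T+3})}\le C(\|g\|_{L_q}+\|G\|_{L_1}).
\]
Fix $s\in(1,q)$. By \eqref{G}, interpolation, and $\|F\|_{L_1}\le\|g\|_{L_1}$,
\[
\|G\|_{L_1}\le C\|g-F\|_{L_s(S^{T+3})}\le\epsi\|g-F\|_{L_q(S^{T+3})}+C_\epsi\|g\|_{L_1}.
\]
Absorbing once more gives $\|G\|_{L_q}\le C\|g\|_{L_q}$. The nontangential limit of $u$ equals its trace, so $u$ solves \eqref{main}. By linearity, the sign condition on $g$ can be dropped.

\textbf{Step 3: general data.} Approximate $g\in L_q(\cN^T)$ by data $g_k$ as above, with solutions $u_k$. The normal derivatives of $u_k$ converge in $L_q(S^T)$ to a function $h$ that equals $g$ on $\cN^T$. Let $u$ be the Neumann solution with datum $h$. Then $\vN(D(u-u_k))\to0$ in $L_q$, and \eqref{est} holds. For a.e.\ $(t,x)\in\cD^T$ and small $r$,
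\[
|u_k(t,x+re)|\le r\vN(Du_k)(t,x),
\]
where $e$ is the vertical direction of a graph chart. This inequality passes to $u$ along a subsequence. Hence the nontangential limit of $u$ is zero a.e.\ on $\cD^T$.
\end{proof}

\subsection{Decay under the corkscrew condition}

The ball in Assumption \ref{cork} may lie in the past of $X$. In that case Harnack's inequality does not compare $v$ near $X$ with the flux through the ball. We obtain such a comparison up to a small error, using an exponential weight as in \cite{Da}.

\begin{lemma}\label{back}
Let Assumption \ref{cork} hold, $X\in\Lambda$, and $L\ge3$. If $v$ is a local solution in $\cQ_{bLr}(X)$, then
\[
\int_{\cQ_r(X)}v\le C_Lr^2\mu\big(\Delta_r(X)\cap\{\delta\ge r/(2M)\}\big)+Ce^{-L/2}\int_{\cQ_{2Lr}(X)}v .
\]
Here $b$ and $C$ depend only on $d$ and $M$, and $C_L$ depends also on $L$.
\end{lemma}

\begin{proof}
Let $X=0$ and $r=1$, and let $\Delta_{1/M}(Y)\subset\cD\cap\Delta_1$, where $Y=(s,y)$. Put $\mu_0=\mu(\Delta_{1/(2M)}(Y))$, and note that $\delta\ge1/(2M)$ on this ball.

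Let $k$ be the heat kernel, and set
\[
\varphi(t,x)=\big(k(s-t,z-x)-\lambda\big)_+^3 .
\]
First choose $\lambda$ large. Then choose $z$ close to $y$ with $\dist(z,\Omega)\ge c$. In this way we arrange that $\varphi$ is supported in $Q_{1/(2M)}(Y)$, and that $k>2\lambda$ on a ball $Q'\subset\cQ$ of radius $c$ at distance at least $c$ from $S$. On $\overline\cQ$ the function $\varphi$ is bounded and $C^2$, and
\[
\varphi_t+\Delta\varphi=6(k-\lambda)_+|Dk|^2\ge c1_{Q'}.
\]
Since $v=0$ on $\Delta_{1/M}(Y)$,
\[
c\int_{Q'}v\le\int_\cQ v(\varphi_t+\Delta\varphi)=\int\varphi\,d\mu\le C\mu_0 .
\]
The ball $Q'$ lies in $\{t>-1\}$. By Harnack chains, $v\le C_L\mu_0$ at all points of $(-3,-2)\times(\Omega\cap B_L)$ whose distance to $S$ is at least $e^{-2L}$. The other points form a set of volume at most $CL^de^{-2L}$. With $v^*=\sup_{\cQ_L}v$, we conclude that
\begin{equation}\label{past}
\int_{-3}^{-2}\int_{\Omega\cap B_L}v^2\le C_L\mu_0^2+CL^de^{-2L}(v^*)^2.
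\end{equation}

Now let $\psi=(e^{-|x|}-e^{-L})_+$. Test the equation with $\zeta(t)\psi^2v$ and use \eqref{chain}. In the sense of distributions,
\[
\frac d{dt}\int_\Omega v^2\psi^2\le2\int_\Omega v^2|D\psi|^2\le4\int_\Omega v^2\psi^2+CL^de^{-2L}(v^*)^2 .
\]
By Gronwall's inequality, $\int_{\cQ_1}v^2$ is also bounded by the right side of \eqref{past}. Finally, $v^*\le C\int_{\cQ_{2L}}v$ by \eqref{sup}.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thmA} (b)]
We verify \eqref{decay} with $r=1$, by a hole-filling argument. Let
\begin{equation}\label{U}
E=\Lambda\cap\overline{Q_2(X_0)},\qquad U_r=\{X:\dist(X,E)<r\},
\end{equation}
and $J(r)=r^{-2}\int_{\cQ\cap U_r}v$. For $r\le1/(4L)$, take a maximal $r$-separated set $\{X_i\}$ in $E$. The balls $Q_{2r}(X_i)$ cover $U_r$, and the balls $Q_{4Lr}(X_i)\subset U_{4Lr}$ overlap at most $CL^{d+2}$ times. Summing Lemma \ref{back} over $i$ gives
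\[
J(r)\le C_L\,\mu(U_{2r}\setminus U_{r/M})+CL^{d+4}e^{-L/2}J(4Lr).
\]
Fix $L=L(d,M)$ so that the last coefficient is at most $1/2$. Summing \eqref{sup} over the balls $\Delta_{3r}(X_i)$ gives $\mu(U_{2r})\le CJ(4Lr)$.

Put $r_k=(4L)^{-k}$ and $J_k=J(r_k)$. The sets $U_{2r_k}\setminus U_{r_k/M}$ have bounded overlap. Summing over $n<k\le n'$, absorbing, and letting $n'\to\infty$, we get
\[
\sum_{k>n}J_k\le C\mu(U_{2r_{n+1}})+J_n\le CJ_n .
\]
So the tails of $\sum J_k$ decay geometrically. For some $\beta=\beta(d,M)\in(0,1)$ it follows that $J(\rho)\le C\rho^\beta\sup v$ for $\rho\le1$. Since $Q_1(X_0)\cap\{\delta<\rho\}\subset U_\rho$,
\[
\int_{\cQ_1(X_0)\cap\{\delta<\rho\}}v^p\le C\rho^{2+\beta}\sup v^p .
\]
Thus decay holds with every exponent $p<1+\beta$, and Proposition \ref{reduce} applies.
\end{proof}

\section{Uniqueness}\label{s5}

\begin{proof}[Proof of Theorem \ref{thmA} (a)]
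The argument is a form of Kato's inequality. Let $u$ solve \eqref{main} with zero data and $q=1$. Put $\Psi(y)=\sqrt{1+y^2}-1$. Since $\Psi$ is convex, $\Psi(u)$ is subcaloric. Hence, for $0<t<T$,
\[
\int_{\Omega_j}\Psi(u(t,\cdot))\le\int_0^t\int_{\p\Omega_j}\Psi'(u)\,Du\cdot n_j .
\]
Pulled back to $S$, the integrand on the right is dominated by $C\vN(Du)$. It tends to zero a.e.\ on $\cD^T$, because $\Psi'(u)\to\Psi'(0)=0$. It tends to zero a.e.\ on $\cN^T$, because $Du\cdot n\to0$ and $n_j\to n$. Since $\sigma(\Lambda)=0$, dominated convergence gives $\Psi(u)=0$, and so $u=0$.
\end{proof}

\section{Higher regularity}\label{s6}

In this section we fix
\begin{equation}\label{srange}
0<s<1/2\ \text{ if }K=0,\qquad 0<s<1/4\ \text{ if }K>0 .
\end{equation}

\subsection{The problem in a half space}

Let $\cC$ be one of the cones $\cC_K^\pm$. Let $A\subset\bH$ be closed with $A+\cC\subset A$, and put $A^\circ=A+\cC$. This set is open, and $A^\circ+\overline\cC\subset A^\circ$. We identify $\bH$ with $\{x^1=0\}$ and write
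\[
Q_r^+=Q_r(0)\cap\{x^1>0\},\qquad W_\rho=\{X'\in\bH:\dist(X',A\setminus A^\circ)<\rho\}.
\]

\begin{proposition}\label{model}
Let $v$ be caloric in $Q^+_{3/4}$, with $0\le v\le1$ and $\|Dv\|_{L_2}\le C_0$. Suppose that on the flat boundary $v$ has zero trace on $A^\circ$ and satisfies the homogeneous Neumann condition weakly outside $A$. Then for $1\le p\le2$ and $0<\rho\le1$,
\[
\int_{Q^+_{1/4}\cap\{x^1<\rho,\ X'\in W_\rho\}}v^p\le C\rho^{2+ps},\qquad C=C(d,M,K,s,C_0).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: an equation on the boundary.} Take $\zeta\in C_c^\infty(Q_{3/4})$ equal to $1$ on $Q_{1/4}$ and independent of $x^1$ near $x^1=0$. Then $w=\zeta v$ satisfies $w_t-\Delta w+w=f$ in $\{x^1>0\}$, with $\|f\|_{L_2}\le C$. Let $w_0$ be its trace. A hat denotes the Fourier transform in $X'$, with dual variable $\Xi=(\tau,\xi)$. Put
\[
m=(1+|\xi|^2+i\tau)^{1/2},\qquad\text{so that }|\arg m|\le\pi/4 .
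\]
By \eqref{interp}, $w$ is bounded in the space $\cE$ of the half space. Hence $\int|m||\widehat w_0|^2\le C$. Multiplying $-D_1^2\widehat w+m^2\widehat w=\widehat f$ by $e^{-mx^1}$ and integrating in $x^1$ gives
\[
-D_1\widehat w|_{x^1=0}=m\widehat w_0-\widehat f_0,\qquad
\widehat f_0=\int_0^\infty e^{-mx^1}\widehat f\,dx^1,\qquad\int|m||\widehat f_0|^2\le C .
\]
Outside $A$ the even reflection of $v$ is caloric, so $D_1w|_{x^1=0}$ vanishes there. Therefore
\begin{equation}\label{bdry}
\int(m\widehat w_0-\widehat f_0)\overline{\widehat\varphi}\,d\Xi=0
\end{equation}
for $\varphi\in C_c^\infty(\bH\setminus A)$.

The identity extends to every compactly supported $\varphi$ that vanishes a.e.\ on $A^\circ$ and has $\int|m||\widehat\varphi|^2<\infty$. Indeed, let $\eta_\epsi\in C_c^\infty(\cC)$ be an approximate identity. Then $\int\varphi(\cdot+Y')\eta_\epsi(Y')\,dY'$ vanishes near $A$ and converges to $\varphi$ in this norm.

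For $h\in\overline\cC$ we may thus take $\varphi=w_0-w_0(\cdot+h)$ in \eqref{bdry}. With $|h|$ the parabolic norm, we have $|1-e^{ih\cdot\Xi}|\le C\min\{1,|h||m|\}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{transl}
\Re\int m\,(1-e^{-ih\cdot\Xi})|\widehat w_0|^2\,d\Xi\le C\min\{1,|h|\},\qquad h\in\overline\cC .
\end{equation}

\textbf{Step 2: averaging the translations.} For $0<a<1$ and $N>0$, let $\nu_{a,N}$ be the finite measure on $(0,\infty)$ with density $\int_0^N\lambda^ae^{-\lambda r}d\lambda\le Cr^{-1-a}$. Put
\[
\psi_{a,N}(y)=\int_0^\infty(1-e^{-iry})\,d\nu_{a,N}(r)=\int_0^N\frac{y^2+iy\lambda}{y^2+\lambda^2}\,\lambda^{a-1}d\lambda .
\]
Then $|\psi_{a,N}(y)|\le C|y|^a$, and $\psi_{a,N}(y)\to\frac\pi{\sin\pi a}(iy)^a$ as $N\to\infty$. In the last integrand, the ratio of the imaginary to the real part is $\lambda/y$, whose modulus increases with $\lambda$. So $|\arg\psi_{a,N}|$ increases with $N$, and
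\begin{equation}\label{arg}
|\arg\psi_{a,N}|\le\pi a/2 .
\end{equation}
We shall bound
\[
I_x=\int|m||\xi|^{2s}|\widehat w_0|^2,\qquad I_t=\int|m||\tau|^s|\widehat w_0|^2 .
\]

Let $e\in\bR^{d-1}$ be a unit vector with $(0,e)\in\overline\cC$. Such vectors contain a basis of $\bR^{d-1}$. Take $h=(0,re)$ in \eqref{transl} and integrate against $\nu_{2s,N}$. Since $2s<1$,
\begin{equation}\label{space}
\int\Re\big(m\,\psi_{2s,N}(e\cdot\xi)\big)|\widehat w_0|^2\le C
\end{equation}
uniformly in $N$.

Next take $h=(\pm r,K\sqrt r,0)\in\overline\cC$ and integrate against $\nu_{s,N}$. We have
\[
|e^{-ih\cdot\Xi}-e^{\mp ir\tau}|\le\min\{2,K\sqrt r|\xi|\},\qquad
\int_0^\infty\min\{2,K\sqrt r|\xi|\}\frac{dr}{r^{1+s}}=C(K|\xi|)^{2s}.
\]
By \eqref{arg}, $\Re(m\psi_{s,N})\ge\cos(\frac\pi4+\frac{\pi s}2)|m||\psi_{s,N}|$, and the cosine is positive. Fatou's lemma gives
\begin{equation}\label{time}
I_t\le C+CK^{2s}I_x,
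\end{equation}
where the last term is absent if $K=0$.

If $s<1/4$, then $\Re(m\psi_{2s,N})\ge\cos(\frac\pi4+\pi s)|m||\psi_{2s,N}|$ with a positive cosine. Now \eqref{space} and Fatou's lemma give $I_x\le C$, and \eqref{time} gives $I_t\le C$.

If $K=0$ and $s<1/2$, then \eqref{time} gives $I_t\le C$ directly. Since $|\Im m|=|\tau|/(2\Re m)\le|\tau|/|m|$ and $|\tau|^{1-s}|\xi|^{2s}\le|m|^2$,
\[
\Re\big(m\,\psi_{2s,N}(e\cdot\xi)\big)\ge\frac{\cos\pi s}{\sqrt2}|m||\psi_{2s,N}(e\cdot\xi)|-C|m||\tau|^s .
\]
So \eqref{space} gives $I_x\le C+CI_t\le C$. In both cases of \eqref{srange} we have proved
\begin{equation}\label{reg}
\int|m|^{1+2s}|\widehat w_0|^2\le C .
\end{equation}

\textbf{Step 3: decay.} Fix $h_1$ such that the unit ball of $\bH$ centered at $h_1$ lies in $\cC$. Let $h_\rho$ be its parabolic dilate by $\rho$. For $X'\in W_\rho$, the cone property gives
\begin{equation}\label{shift}
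X'+h_\rho\in A^\circ,\qquad X'-h_\rho\notin A .
\end{equation}
By the first relation and \eqref{reg},
\[
\|w_0\|_{L_2(W_\rho)}\le\|w_0-w_0(\cdot+h_\rho)\|_{L_2(\bH)}\le C\rho^{1/2+s}.
\]
Write $\widehat w=e^{-mx^1}\widehat w_0+\widehat w_1$. Here $w_1$ solves the Dirichlet problem with right side $f$, so $\|D_1w_1\|_{L_2}+\|D_1^2w_1\|_{L_2}\le C$. Hence the $L_2(\bH)$ norm of $w_1$ at height $x^1$ is at most $Cx^1$. Also $|1-e^{-mx^1}|\le C(|m|x^1)^{1/2+s}$. By \eqref{reg}, at each height $x^1<\rho$ we have $\|w-w_0\|_{L_2(\bH)}\le C\rho^{1/2+s}$. Integrating in $x^1$ proves the assertion for $p=2$.

By \eqref{shift} and $A+2h_\rho\subset A$, we have $1_{W_\rho}\le1_A(\cdot+h_\rho)-1_A(\cdot-h_\rho)$ everywhere. Integrating over the unit ball of $\bH$ shows that $W_\rho$ meets it in measure at most $C\rho$. So the domain of integration in the proposition has volume at most $C\rho^2$. H\"older's inequality gives the case $p<2$.
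\end{proof}

\subsection{Reifenberg flat boundaries and separations}

\begin{lemma}\label{onestep}
Let $1<p<2$. There is $C_1=C_1(d,M,K,s)$ with the following property. For every $\rho\in(0,1/8)$ there is $\theta=\theta(d,M,K,s,p,\rho)>0$ such that under Assumption \ref{flat} $(\theta,K)$,
\[
\int_{\cQ_{R/4}(X_0)\cap\{\delta<\rho R\}}v^p\le C_1\rho^{2+ps}R^{d+2}\sup_{\cQ_R(X_0)}v^p
\]
for $X_0\in\Lambda$, $R\le R_0$, and every local solution $v$ in $\cQ_R(X_0)$.
\end{lemma}

\begin{proof}
Let $R=1$ and $X_0=0$. Consider a sequence of configurations $\Omega_j,\cD_j,A_j$ with $\theta_j\to0$, in the coordinates of Assumption \ref{flat}, and local solutions $v_j\le1$. The energy inequality bounds $Dv_j$ in $L_2(Q_{3/4}\cap\cQ_j)$ by a constant $C_0(d)$. Passing to a subsequence, we may assume that the cone $\cC$ is fixed and that:
\begin{itemize}
\item $v_j\to v$ locally uniformly in $Q_1^+$;
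\item $1_{\cQ_j}Dv_j\to1_{\{x^1>0\}}Dv$ weakly in $L_2(Q_{3/4})$;
\item $\dist(\cdot,A_j)\to\dist(\cdot,A)$ locally uniformly, for a closed set $A$.
\end{itemize}
The last point uses $\dist(0,A_j)\le\theta_j$. Clearly $A+\cC\subset A$.

Let $X'\in A^\circ\cap Q_{3/4}$. Since $\cC$ is open, a fixed neighborhood of $X'$ lies in $A_j$ for large $j$. Thus the lateral boundary of $\cQ_j$ lies in $\cD_j$ in a fixed ball around $X'$. In that ball, the zero extensions of $v_j$ have spatial gradients bounded in $L_2$. The same then holds for the zero extension of $v$, so $v$ has zero trace on $A^\circ$.

If $\varphi\in C_c^\infty(Q_{3/4}\setminus A)$, then $\varphi$ vanishes on $\cD_j$ for large $j$. Passing to the limit in $\fa(v_j,\varphi)=0$ gives the Neumann condition outside $A$. Hence Proposition \ref{model} applies to $v$.

The same two observations show that all limit points of $\Lambda_j\cap Q_{1/2}$ lie in $A\setminus A^\circ$. For large $j$, the set $Q_{1/4}\cap\{\delta_j<\rho\}$ is therefore contained in $\{|x^1|<2\rho,\ X'\in W_{2\rho}\}$. By bounded convergence,
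\[
\limsup_j\int_{Q_{1/4}\cap\cQ_j\cap\{\delta_j<\rho\}}v_j^p\le C(2\rho)^{2+ps},
\]
with $C$ from Proposition \ref{model}. The lemma follows by contradiction, with $C_1=16C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In both cases of the theorem, we can choose $s$ as in \eqref{srange} and $p\in(q,2)$ with $p(1-s)<1$. Fix $\kappa>0$ with $p+1+\kappa<2+ps$. We verify \eqref{decay} at unit scale.

With the notation \eqref{U}, let $I(r)=\int_{\cQ\cap U_r}v^p$. For $r\le1/2$, take a maximal $r/8$-separated set $\{X_i\}$ in $E$. If $\rho<1/8$, the sets $Q_{r/4}(X_i)\cap\{\delta<\rho r\}$ cover $U_{\rho r}$. Lemma \ref{onestep} and \eqref{sup} give
\[
I(\rho r)\le C\rho^{2+ps}\sum_i\int_{\cQ_{2r}(X_i)}v^p\le C_2\rho^{2+ps}I(2r),
\]
where $C_2$ does not depend on $\rho$. Choose $\rho$ with $C_2\rho^{2+ps}\le(\rho/2)^{p+1+\kappa}$, and then choose $\theta$ by Lemma \ref{onestep}. Iteration gives $I(r)\le Cr^{p+1+\kappa}\sup v^p$ for $r\le1$, which is \eqref{decay}. Proposition \ref{reduce} and Theorem \ref{thmA} (a) complete the proof.
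\end{proof}

\begin{remark}\label{two}
The classical example excludes $q=2$. Suppose that near a point $\Omega=\{x^1>0\}$ and $\cD=\{x^2>0\}$. Multiply $\Re(-x^2+i|x^1|)^{1/2}$ by a cutoff that vanishes for small $t$ and is independent of $(x^1,x^2)$ near $x^1=x^2=0$. The error in the heat equation is H\"older continuous, and is removed by a volume potential of class $C^{1,2}$. We obtain a solution with data in $\cL^1_2\times L_2$ and $\vN(Du)\in L_1\setminus L_2$. By Theorem \ref{thmA} (a), there is no other solution with these data.
\end{remark}

\section{Counterexamples}\label{s7}

We shift the time interval to $(-1,1)$. For $a\ge1$, let $B=\{|x^1|<2,\ |x^2|<4a,\ |x''|<3\}$. Take a smooth bounded $\Omega$ with $\Omega\cap B=B\cap\{x^1>0\}$, whose part in $\{|x^2|<4a\}$ is a cylinder parallel to the $x^2$ axis. For a continuous $f:\bR\to[0,1]$ vanishing for $t\le0$, put
\[
\cD=\{(t,x)\in S:x^2>-af(t)\}.
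\]
If $f$ is $1/2$-H\"older, Assumption \ref{flat} holds with $K=a[f]_{C^{1/2}}$, for any $\theta$ and small $R_0$. Fix a smooth $g\ge0$, not identically zero, supported in
\[
\{-1<t<-1/2,\ x^1=0,\ -2a<x^2<-a,\ |x''|<1\}.
\]
Let $u$ be the weak solution with datum $g$.

\subsection{A lower bound}

Let $W=(W^1,W^2,W'')$ be Brownian motion with generator $\Delta$, started at $0$.

\begin{lemma}\label{BM}
Let $0<t<1$, $0\le x^1<1$, and $|x''|<1$. Let $\mathcal G$ be the event that for all $s\in[0,t]$,
\[
-3a<x^2+W_s^2<-a/4,\quad\text{and}\quad\big(x^1+W^1_s\ne0\ \text{ or }\ x^2+W^2_s<-af(t-s)\big).
\]
Then $u(t,x)\ge c\,\bP(\mathcal G)$. The constant $c>0$ depends only on $d,a,g$, and the proof uses only the form of $\Omega$ and $\cD$ in $(-1,1)\times B$.
\end{lemma}

\begin{proof}
Reflect $u$ evenly in $x^1$. For $t>-1/2$, it is caloric in $B$ off the slit $\{x^1=0,\ x^2\ge-af(t)\}$. In $(-1,0)\times(B\cap\{x^2<0\})$ it dominates the solution with source $2g$ on $\{x^1=0\}$ and zero initial and lateral values. By Harnack's inequality, $u\ge c$ on
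\[
\big(\{0\le t<1,\ |x^1|=1\}\cup\{t=0,\ |x^1|\le1\}\big)\cap\{-3a\le x^2\le-a/4,\ |x''|\le2\}.
\]
Stop the path $(t-s,x+W_s)$ when $s=t$ or $|x^1+W^1_s|=1$. On the event $\mathcal G\cap\{\sup_{s\le1}|W''_s|<1\}$, it avoids the slit and stops in the set above. Along the path, $u$ is a nonnegative local martingale. The lemma follows from Fatou's lemma and the independence of $W''$ from $(W^1,W^2)$.
\end{proof}

We also need L\'evy's arcsine law in the form
\begin{equation}\label{arcsine}
\bP\big(y+W^1\text{ has a zero in }[s,s+\ell]\big)\le\frac2\pi\arctan\sqrt{\ell/s}\le\frac2\pi\sqrt{\ell/s},\qquad y\in\bR.
\end{equation}
The first relation is an equality for $y=0$. The probability is largest there because, as a function of $y$, it is the convolution of two even functions that decrease in $|y|$.

\subsection{A self-affine separation}

A \emph{pattern} consists of a partition of $[0,1]$ into finitely many closed intervals, called cells; a continuous function $\gamma:[0,1]\to[0,1]$, affine on each cell, with $\gamma(0)=0$ and $\gamma(1)=1$; and a family of \emph{marked} cells, on which $\gamma$ is strictly increasing.

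For a marked cell $I$, let $t_I$ be its left endpoint, $\ell_I$ its length, and $h_I$ the increment of $\gamma$ on it. Let $Z_I$ be the union of the cells to the left of $I$ on which $\max\gamma>\gamma(t_I)$. Define
\[
P_I=\inf_y\bP\big(y+W^1_s\neq0\text{ whenever }t_I-s\in Z_I\big),\qquad
\cJ(\gamma)=\sum_{I\text{ marked}}(\ell_Ih_I)^{1/2}P_I^{3/2}.
\]
The pattern $\gamma*\gamma'$ is obtained by replacing $\gamma$ on each marked cell $I$ by $\gamma(t_I)+h_I\gamma'((t-t_I)/\ell_I)$, and marking the copies of the marked cells of $\gamma'$. This does not change the range of values on any cell of $\gamma$. For the copy $II'$ of $I'$ in $I$, the set $Z_{II'}$ is therefore contained in the union of $Z_I$ and the copy of $Z_{I'}$. By scaling and the Markov property, $P_{II'}\ge P_IP_{I'}$. Hence
\begin{equation}\label{super}
\cJ(\gamma*\gamma')\ge\cJ(\gamma)\cJ(\gamma').
\end{equation}

\begin{lemma}\label{pattern}
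There is a pattern $\gamma$ with $\cJ(\gamma)>1$, whose first and last cells are unmarked, and such that on each marked cell $\ell_I=h_I^2$ and $\gamma\ge1/2$.
\end{lemma}

\begin{proof}
\textbf{Step 1: steep teeth.} For an integer $n\ge1$, let $w=(8n)^{-2}$. For $0\le j<n$, let $\gamma_1$ rise linearly from $0$ to $1$ on $[j/n,j/n+w]$ and return linearly to $0$ on $[j/n+w,j/n+2w]$. Let it rise to $1$ on $[1-w,1]$ and vanish elsewhere. Mark the upper halves of the rising edges of the $n$ teeth. Each $Z_I$ is contained in the earlier teeth, and the $j$th preceding tooth is at distance at least $j/(2n)$ from $I$. By \eqref{arcsine},
\begin{equation}\label{teeth}
1-P_I\le\frac2\pi\sum_{j=1}^n\Big(\frac{4wn}j\Big)^{1/2}\le\frac8\pi n\sqrt w<\frac12 .
\end{equation}
Thus $\cJ(\gamma_1)\ge2^{-5/2}n\sqrt w\ge1/50$ for every $n$, while $h_I^2/\ell_I=1/(2w)\to\infty$ as $n\to\infty$.

\textbf{Step 2: a thin spike ahead of a ramp.} Let $\omega(y)=\epsi^2/(y+\eta)$ for $0\le y\le1$, with $\epsi^2<\eta$, and let $N$ be a large integer. Define $\gamma_2$ as follows.
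\begin{itemize}
\item It takes the value $j/N$ at the time $\omega(0)-\omega(j/N)$, for $0\le j\le N$, and is affine in between.
\item It then falls linearly to $0$ at the time $\omega(0)$.
\item It rises linearly to $1$ on $[\omega(0),1]$, which is divided into $N$ equal cells.
\end{itemize}
Mark all rising cells. On the spike $P_I=1$, and as $N\to\infty$ these cells contribute
\[
\int_0^1|\omega'|^{1/2}=\epsi\log(1+1/\eta)
\]
to $\cJ(\gamma_2)$. For the cell of the ramp that starts at level $y=j/N>0$, the set $Z_I$ is an interval of length $\omega(y)$ at distance $y(1-\omega(0))$ from $I$. Use \eqref{arcsine} and $P^{3/2}\ge1-\frac32(1-P)$. In the limit, the ramp contributes at least
\[
\sqrt{1-\omega(0)}-\frac3\pi\int_0^1\frac{\epsi\,dy}{\sqrt{y(y+\eta)}}\ge\sqrt{1-\epsi^2/\eta}-\frac{3\epsi}\pi\log\big(4(1+1/\eta)\big).
\]
Since $3<\pi$, we can fix $\eta$ so small that $\log(1+1/\eta)>\frac3\pi\log(4(1+1/\eta))$. Taking $\epsi$ small and then $N$ large gives $\cJ(\gamma_2)>1$.

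\textbf{Step 3: combination.} Choose $k$ with $\cJ(\gamma_2)^k>100$, and form $\gamma_1*\gamma_2*\dots*\gamma_2$ with $k$ copies of $\gamma_2$. By \eqref{super}, this pattern has $\cJ>2$. For large $n$, all its marked cells satisfy $h_I^2\ge\ell_I$.

In each marked cell $I$, take $\lfloor h_I^2/\ell_I\rfloor$ consecutive subcells of length $(\ell_I/h_I)^2$, and mark these instead of $I$. The length of each is the square of its increment. They cover at least half of $I$, and their probabilities are at least $P_I$ by the Markov property. So $\cJ$ decreases by at most a factor $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} (a)]
Let $\gamma$ be the pattern of Lemma \ref{pattern}, and note that $h_I\le1/2$. Since $\sum h_I^{3/2}P_I^{3/2}>1$, there are $q_1\in(1,3/2)$ and $\epsi>0$ with
\begin{equation}\label{gain}
\Sigma:=\sum_Ih_I^{3-q_1+\epsi q_1}P_I^{q_1}>1 .
\end{equation}
The $k$-fold products $\gamma*\dots*\gamma$ converge uniformly to a function $f$, which we extend by constants outside $[0,1]$. On a marked cell $I$ of any generation, $f$ is a copy of itself, scaled by $h_I$ in value and by $h_I^2$ in time.

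The function $f$ is $1/2$-H\"older. First, $f(t)\le C\sqrt t$ and $1-f(t)\le C\sqrt{1-t}$, because the two end cells are unmarked. By scaling, the H\"older bound holds between any point of a cell of $\gamma$ and an endpoint of that cell. It therefore holds for any two points that do not lie in a common marked cell of $\gamma$. The remaining case reduces to this one by rescaling the smallest marked cell that contains both points.

Let $I=I_k\subset\dots\subset I_0=[0,1]$, $k\ge1$, be nested marked cells of successive generations. Put $h=h_I$. Each $I_{j+1}$ is the copy in $I_j$ of a marked cell of $\gamma$. Let $Z_j\subset I_j$ be the copy of the set $Z$ of that cell, and let $P$ be the product of the $k$ corresponding probabilities. Put $Z=\bigcup_jZ_j$ and $c_0=\frac12\min h_{I'}$, the minimum being over the marked cells $I'$ of $\gamma$. We claim that for $t\in I$,
\begin{equation}\label{margin}
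f(t')\le f(t)+2h-c_0\sqrt{t-t'},\qquad t'\in[0,t]\setminus Z .
\end{equation}
If $t'\in I$, this holds because $f$ oscillates by $h$ on $I$ and $t-t'\le h^2$. Otherwise $t'\in I_j\setminus I_{j+1}$ for some $j$, and $t'\notin Z_j$ gives $f(t')\le f(t_{I_{j+1}})$. Since $\gamma\ge1/2$ on marked cells,
\[
f(t)+h/2\ge f(t_{I_{j+1}})+h_{I_{j+1}}/2,
\]
where the term $h/2$ is needed only when $j+1=k$. Finally, $h_{I_{j+1}}/2\ge c_0h_{I_j}\ge c_0\sqrt{t-t'}$. This proves \eqref{margin}.

By the Markov property, with probability at least $P$ we have $W^1_s\ne0$ whenever $t-s\in Z$. If $a$ is large, depending on $c_0$ and $\epsi$, the independent event
\begin{equation}\label{tang}
|W^2_s|\le\frac{c_0a}4(h+\sqrt s)\qquad(0\le s\le1)
\end{equation}
has probability at least $ch^\epsi$. Indeed, it occurs if the increments of $W^2$ are at most $c_0ah/8$ on $[0,h^2]$, and at most $2^jc_0ah/8$ on each $[4^jh^2,4^{j+1}h^2]$ with $4^jh^2<1$. These are at most $\log_2(1/h)+2$ independent events, whose probabilities tend to $1$ uniformly as $a\to\infty$. Fix such an $a$.

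Take $x^1=0$, $x^2=-af(t)-3ah$, and $|x''|<1$. By \eqref{margin}, \eqref{tang}, and $1/2\le f(t)\le1$, the two events together imply $\mathcal G$. Lemma \ref{BM} gives $u(t,x)\ge ch^\epsi P$.

By Section \ref{s4}, $u$ solves \eqref{main} for $q$ near $1$, and by Theorem \ref{thmA} (a) it is the only solution for any $q\ge1$. The segment from $x^2$ to $x^2+4ah$ enters $\cD$. Integrate $D_2u$ along parallel segments in $\Omega$ and let them approach the boundary. For a.e.\ $t\in I$ and $|x''|<1$ we obtain
\[
ch^\epsi P\le\int_{x^2}^{x^2+4ah}\vN(Du)(t,0,y,x'')\,dy .
\]
Apply H\"older's inequality, integrate in $t$ and $x''$, and sum over the marked cells of generation $k$. This yields
\[
\int\vN(Du)^{q_1}d\sigma\ge c\sum h^2h^{1-q_1}(h^\epsi P)^{q_1}=c\,\Sigma^k ,
\]
with $c$ independent of $k$. By \eqref{gain}, $\vN(Du)\notin L_{q_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} (b)]
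Let $a=1$. Let $\beta_n$ be the function formed by the $n$ teeth of $\gamma_1$, and zero elsewhere. Put
\[
f(t)=\sum_{n\ge2}4^{-n}\beta_n\big(16^n(t-1+2^{-n})\big).
\]
The terms have disjoint supports. For $\alpha<1/2$, the $C^\alpha$ seminorm of the $n$th term is at most $4^{-n(1-2\alpha)}(8n)^{2\alpha}$. Hence $f\in C^\alpha$.

Suppose that \eqref{main} is $L_q$-solvable for some $q>1$. Fix $n$, and rescale parabolically so that $f=\beta_n$ on $[-1,1]$. The constant in \eqref{est} is unchanged. Let $u$ be the solution with data $g_\cD=0$ and $g_\cN=g$ in the new coordinates. Up to time $1$ the function $f$ is Lipschitz. Apply Proposition \ref{reduce} and Theorem \ref{thmA} with $f$ replaced by zero for $t>1$. They show that $u$ agrees with the corresponding weak solution for $t<1$, so Lemma \ref{BM} is available.

Let $t$ lie in a marked cell of $\gamma_1$, and take $x^1=\sqrt w$, $-1/2<x^2<-3/8$, and $|x''|<1$. With probability at least $c$, the path $x^1+W^1_s$ has no zero for $s\le w$. By the Markov property and the computation in \eqref{teeth}, it then has no zero during the earlier teeth with conditional probability at least $1/2$. Independently, $\sup_{s\le1}|W^2_s|<1/8$ with probability $c$. Lemma \ref{BM} gives $u(t,\sqrt w,x')\ge c$, uniformly in $n$.

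Since $(t,0,x')\in\cD$, it follows that $\vN(Du)\ge cw^{-1/2}$ a.e.\ on a set of measure at least $cnw=c\sqrt w/8$. Therefore
\[
\|\vN(Du)\|^q_{L_q}\ge cw^{(1-q)/2}\to\infty\qquad\text{as }n\to\infty,
\]
while $\|g\|_{L_q}$ stays fixed. This contradicts \eqref{est}.
\end{proof}

\end{document}
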